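# SEQUENTIAL INTERVALS AND EXACT CELL BOUNDS FOR HIERARCHICAL MODELS

Claude

*Autonomous unpublished manuscript*

We study which hierarchical models allow a contingency table to be sampled one cell at a time from intervals found by linear programming. We prove the conjecture of Chen, Dinwoodie and Sullivant that every decomposable model has the sequential interval property, and we give the intervals in closed form. When every variable has at least four levels, no other model has the property, in any order of the cells. When every variable has at least three levels, we determine all models for which, in some order, the intervals exist and coincide with the linear programming intervals. They are the models glued from saturated models and conditional $3\times3\times K$ models of no three-way interaction. The same question is answered for binary models with only two-way interactions. No Gröbner basis computations are needed.

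**1. Introduction.** Exact conditional inference for a loglinear model requires random tables with the observed margins. Sequential importance sampling (SIS) produces such tables by choosing the cell counts in turn [6, 7]. It is simplest when the values available to each cell form an interval of integers whose endpoints can be found by linear programming (LP). Then every partial table can be completed, and no sample is rejected.

Chen, Dinwoodie and Sullivant [7] characterized this *sequential interval property* by a square-free condition on a lexicographic (lex) Gröbner basis. They also gave sufficient conditions, involving one more Gröbner basis for each cell, for LP to give the exact endpoints. These criteria concern one table format and one cell order at a time, and the bases can be out of reach for moderate tables. At the end of their Section 7 they conjectured that every decomposable graphical model has the property in some order.

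Several related results are known. Dobra and Fienberg [10] found sharp bounds for a cell in a decomposable model. Those bounds apply only to the first step of SIS, because the cells already sampled act as structural zeros. Decomposable models have quadratic Gröbner bases for other term orders [11, 12], and Boffi and Rossi [4] described lex bases for $3\times3\times K$ tables. Large three-way tables can have gaps in the range of a cell [8, 15]. Sullivant [17] showed that the LP upper bound for the first cell is always sharp exactly when the marginal polytope is *compressed*. He posed the problem of classifying the compressed models, and solved it for binary graph models and for models of no highest-order interaction. Bernstein and Sullivant [2] treated binary models with at most six variables by computation. The smaller class of unimodular models was classified by Bernstein and O'Neill [1].

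This paper replaces the Gröbner basis criteria by conditions that can be read off the model. Call a cell order *exact* if at every step the LP bounds are integers and every integer between them is available. We prove the following.

1. Every decomposable model has an exact order, with explicit bounds. This proves the conjecture of [7].
2. If all variables have at least four levels, only decomposable models have the sequential interval property in some order. Four cannot be replaced by three.
3. If all variables have at least three levels, a model has an exact order if and only if it is compressed, and we list these models. This also solves Sullivant's problem for tables with no binary variable.
4. A binary graph model has an exact order if and only if its graph has no $K_4$ minor and no induced cycle of length five or more.

Section 2 fixes notation. Section 3 proves a gluing theorem, which is applied to decomposable models in Section 4 and to $3\times3\times K$ tables in Section 5. Section 6 collects the obstructions, and Section 7 proves the classifications. Examples are in Section 8, and Section 9 states what remains open.

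**2. Elements of sequential sampling.** A *model* is a simplicial complex $\Delta$ on a finite set $V$ of variables, containing all singletons, together with numbers of levels $d_v\ge2$. Its maximal faces are its *generators*. A *cell* is a vector $c=(c_v)_{v\in V}$ of levels. A *table* assigns a nonnegative real number to each cell. Its *margins* $\mathbf t$ are its marginal tables on the faces of $\Delta$, including the total $N$. The *fiber* of $\mathbf t$ is the polytope of tables with these margins.

The *graph* of $\Delta$ consists of its two-element faces. The model is *graphical* if every clique is a face, and *decomposable* if it is graphical with a chordal graph [13]. A *simplex* is a saturated model. A *graph model* has no face with more than two elements.

Fix an order on the cells. A *step* is a pair $(c,\mathbf t)$, where $\mathbf t$ is the margin vector of some integer table that vanishes before $c$. This is the state of SIS after the sampled counts have been subtracted from the margins. Among the tables with margins $\mathbf t$ that vanish before $c$, let $[L,U]$ be the range of the entry at $c$. Let $E$ be the set of values of this entry in the integer ones.

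DEFINITION 2.1. The order is *sequential* if $E$ is an interval of integers at every step. It is *rounding-exact* if, at every step, $L$ is an integer and $E=[L,U]\cap\mathbb Z$. It is *exact* if, in addition, $U$ is always an integer.

Thus "sequential" is the sequential interval property of [7] for all margins. "Exact" adds the equality of LP and integer programming bounds that is the conclusion of Corollary 5.1 in [7].

Two conditions concern only the first step. A model has a *gap* if the values of some cell over the integer tables of some fiber do not form an interval. It is *compressed* if, in every fiber containing an integer table, the maximum of each cell is attained by an integer table. By [17], Section 5, this agrees with the usual definition. Permutations of levels act transitively on the cells. Hence a model with a gap has no sequential order, and a model with an exact order is compressed.

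We use two further results from that section of [17].

- (S1) A binary graph model is compressed if and only if its graph has no $K_4$ minor and no induced cycle of length at least five.
- (S2) The model of no $m$-way interaction on $m\ge4$ variables is not compressed if three of the variables have more than two levels.

**3. Sequential intervals and gluing.** Let $\Delta$ and $\Gamma$ be models whose common variables form a set $S$ that is a face of both. We say that $\Delta\cup\Gamma$ is obtained by *gluing $\Gamma$ along $S$*. Its cells are pairs $(\alpha,j)$, where $\alpha$ is a cell of $\Delta$ and $j$ gives the levels of the new variables. Given orders on the $\alpha$'s and the $j$'s, we order the pairs lexicographically.

For a table $y$ of $\Gamma$ and levels $s$ of $S$, the cells $(s,j)$ form a *slice*, and $y(s,>j)$ denotes $\sum_{j'>j}y(s,j')$. Joining tables along $S$ is a standard device for reducible models [10, 12]. The first lemma adds the structural zeros created by SIS.

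LEMMA 3.1. *Let $\mathbf t$ be margins for $\Delta\cup\Gamma$, and let $s=\alpha_S$. A number $k\ge0$ is the entry at $(\alpha,j)$ of a table with margins $\mathbf t$ that vanishes before $(\alpha,j)$ if and only if there are tables $x$ for $\Delta$ and $y$ for $\Gamma$, with the margins prescribed by $\mathbf t$, such that $x$ vanishes before $\alpha$ and*

$$k\le x(\alpha),\qquad k\le y(s,j),\qquad x(\alpha)-k\le y(s,>j).$$

*The same holds with $k$ and all tables required to be integral.*

PROOF. For necessity, let $x$ and $y$ be the two marginal tables. Conversely, put $k$ in cell $(\alpha,j)$. Distribute $x(\alpha)-k$ over the cells $(\alpha,j')$ with $j'>j$, putting at most $y(s,j')$ in each. Subtract these amounts from $x$ and $y$. The remainders are nonnegative and have the same $S$-margin, and the remainder of $x$ lives on cells after $\alpha$. For each value of $S$, join them by a two-way table with the given row and column sums. Every choice can be made integral when the data are. □

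Fix a fiber of $\Gamma$ containing an integer table, and a cell $(s,j)$. With $y$ ranging over the fiber, put

$$M=\max y(s,j),\qquad f(k)=\max\{y(s,>j):y(s,j)\ge k\},\quad 0\le k\le M.$$

The function $f$ is concave, nonincreasing and piecewise linear.

DEFINITION 3.1. The model $\Gamma$ is *admissible over $S$* if, for all such fibers and cells, $M$ is an integer, $f$ is linear between consecutive integers, and for integer $k$ the maximum $f(k)$ is attained by an integer table. It is *strongly admissible* if, in addition, no slope of $f$ is less than $-2$.

THEOREM 3.1. *Let $\Gamma$ be admissible over $S$. If the order for $\Delta$ is sequential, or rounding-exact, then so is the order for $\Delta\cup\Gamma$. If $\Gamma$ is strongly admissible and the order for $\Delta$ is exact, then the order for $\Delta\cup\Gamma$ is exact.*

PROOF. A step at $(\alpha,j)$ induces a step at $\alpha$ for $\Delta$. Suppose $x(\alpha)$ ranges over an interval $[l,u]$. The best choice in Lemma 3.1 is $x(\alpha)=\max\{k,l\}$, so the possible values of $k$ are given by

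$$0\le k\le\min\{u,M\},\qquad k+f(k)\ge l. \tag{1}$$

This holds for real tables when $[l,u]$ is the real range. By admissibility, it holds for integer tables and integer $k$ when the integer values of $x(\alpha)$ are the integers in $[l,u]$ and $l$ is an integer. Since $k+f(k)$ is concave, (1) defines an interval. This proves the sequential case. In the rounding-exact case it shows that every integer in the real range is attained.

The function $k+f(k)$ is integral at the integers and linear between them, with slopes at most 1. If the left endpoint of (1) is not 0, the function crosses the integer level $l$ there with slope 1. So the left endpoint is an integer. Under strong admissibility the slopes are at least $-1$. The right endpoint is then $\min\{u,M\}$ or a crossing with slope $-1$, so it is an integer when $u$ is. □

A model is *unimodular* if every nonempty fiber whose margins come from a signed integer array has integer vertices. Its circuits then have entries $0,\pm1$ [1, 2].

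PROPOSITION 3.1. *A simplex is strongly admissible over each face. A unimodular model is admissible over each face, and strongly admissible if the slices have at most five cells.*

PROOF. For a simplex the fiber is a point and $f$ is constant. For a unimodular model, the projection of the fiber by $y\mapsto(y(s,j),y(s,>j))$ has integer vertices. This gives the first two conditions. For integer $k$, the part of the fiber where $y(s,j)\ge k$ is an integer translate of another fiber, which gives the third.

A piece of $f$ with negative slope is parallel to the image of an edge of the fiber, hence of a circuit. The entries of a circuit sum to zero on a slice. If the slice has at most five cells, at most two of these entries equal $-1$, so the slope is at least $-2$. □

We say that a model is *assembled* from given pieces if it arises from the empty model, which has one cell, by gluing on the pieces one at a time. If $S\subset F\in\Gamma$, then gluing $\Gamma$ along $S$ is the same as gluing the simplex on $F$ along $S$ and then $\Gamma$ along $F$. So we may always enlarge $S$ to a generator of $\Gamma$.

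**4. Decomposable models.** The variables of a decomposable model can be numbered $1,\dots,m$ so that the set $\mathrm{pa}(v)$ of earlier neighbors of each $v$ is a clique [13]. Order the cells lexicographically. Write $t_v(c;i)$ for the marginal count in which $\mathrm{pa}(v)$ has the levels given by $c$ and $v$ has level $i$.

THEOREM 4.1. *For every decomposable model, with any numbers of levels, this order is exact. At the step $(c,\mathbf t)$,*

$$L=\max\Big\{0,\;N-\sum_{v=1}^m\sum_{i>c_v}t_v(c;i)\Big\},\qquad U=\min_{1\le v\le m}t_v(c;c_v). \tag{2}$$

PROOF. Add the variables in order. Adding $v$ glues the simplex on $\mathrm{pa}(v)\cup\{v\}$ along $\mathrm{pa}(v)$, so Theorem 3.1 and Proposition 3.1 give exactness. Here $M=t_v(c;c_v)$, and $f$ is the constant $\sum_{i>c_v}t_v(c;i)$. By (1), adding $v$ replaces $[l,u]$ with $[\max\{0,l-f\},\min\{u,M\}]$. Starting from $[N,N]$ gives (2). □

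At the first cell, (2) is the Dobra–Fienberg bound [10]. For two-way tables it is the bound used in [6]. The formula also identifies the lex initial ideal that appears in the criteria of [7]. For cells $c<e$, let $\nu(c,e)$ be the number of $v$ with $e_{\mathrm{pa}(v)}=c_{\mathrm{pa}(v)}$ and $e_v>c_v$. The first coordinate where the cells differ shows that $\nu(c,e)\ge1$.

COROLLARY 4.1. *For the lex term order with $x_c>x_e$ whenever $c<e$, the initial ideal of the toric ideal of a decomposable model is generated by the monomials $x_cx_e$ with $c<e$ and $\nu(c,e)\ge2$.*

PROOF. A monomial $\mathbf x^{\mathbf n}$ is standard if and only if each $n_c$ equals its lower bound given the earlier entries. By (2), this bound is $\max\{0,\,n_c-\sum_{e>c}(\nu(c,e)-1)n_e\}$. It equals $n_c$ exactly when $n_cn_e=0$ for all $e>c$ with $\nu(c,e)\ge2$. □

**5. Bounds in $3\times3\times K$ tables.** One nondecomposable piece is needed for the classification. Such tables are known to be compressed [17], but gluing requires control of a whole line of cells at once.

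DEFINITION 5.1. A *block* is a model on a disjoint union $B=\{a,b\}\cup W\cup C$, with $W\ne\emptyset$ and $d_a=d_b=3$, whose generators are $B\setminus\{a\}$, $B\setminus\{b\}$ and $B\setminus W$.

For each value of $C$, a block is the model of no three-way interaction for a $3\times3\times K$ table $y(i,j,h)$, where $K=\prod_{w\in W}d_w$. We first study a line in the long direction.

LEMMA 5.1. *Consider a nonempty $3\times3\times K$ fiber with integer margins. Let $P$ be its image under $y\mapsto(y(1,1,h))_{h=1}^K$, and let $\Phi(\mathbf w)=\max_{\mathbf m\in P}\mathbf w\cdot\mathbf m$.*

(a) *The polytope $P$ has integer vertices.*

(b) *For any position of $\beta$, the function $\beta\mapsto\Phi(0,\dots,0,\beta,1,\dots,1)$ is affine on $(2,\infty)$.*

PROOF. By LP duality, $\Phi(\mathbf w)$ is the minimum of a linear form, whose coefficients are the margins, subject to

$$\sigma_h(i,j):=\rho_h(i)+\gamma_h(j)+q_{ij}-w_h\mathbb 1_{\{i=j=1\}}\ge0.$$

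Without changing the objective we may normalize $q_{1j}=q_{i1}=0$ and $\rho_h(1)=0$. The feasible region then contains no line.

Fix a feasible point. Let $G_h\subset K_{3,3}$ be the bipartite graph of the zeros of $\sigma_h$. The alternating sum of $\sigma_h$ around a chordless cycle of $G_h$ gives a linear equation in $q_{22},q_{23},q_{32},q_{33},w_h$. The four-cycles give equations of three types:

(i) $q_{ij}=w_h$;

(ii) equality of two $q$'s in the same row or column;

(iii) $q_{22}+q_{33}=q_{23}+q_{32}$.

If $G_h$ has a chordless hexagon, then $G_h$ is that hexagon. Its two perfect matchings are then the only ones that minimize the sum of $\sigma_h$. Up to a common constant, the six matching sums are

$$q_{22},\quad q_{23},\quad q_{32},\quad q_{33},\quad q_{22}+q_{33}-w_h,\quad q_{23}+q_{32}-w_h.$$

So, up to interchanging the last two rows or the last two columns, a chordless hexagon gives one of the following:

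(iv) $q_{22}=q_{33}$, where this value is less than $q_{23}$ and $q_{32}$;

(v) $q_{22}+q_{33}=q_{23}+w_h$, where $q_{23}<q_{22},q_{33}<w_h<q_{32}$.

The strict inequalities show that at most one of the types (iii), (iv), (v) occurs. They also show that all equations of type (v) involve the same $q$'s and the same value of $w_h$. So there is at most one equation of type (iii) or (v), up to equal weights. Call it the *additive equation*.

Call $(\delta q,\delta\mathbf w)$ a *variation* if it satisfies all the equations that occur. Chordless cycles span the cycle space, so a variation extends to increments of $\rho$ and $\gamma$ that keep every zero of every $\sigma_h$. Small multiples of it, of either sign, preserve feasibility. For any function $\theta:\mathbb R\to\mathbb R$, the increments $\delta q_{ij}=\theta(q_{ij})$, $\delta w_h=\theta(w_h)$ satisfy (i), (ii) and (iv). They form a variation if they also satisfy the additive equation.

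(a) Let $\mathbf w$ be integral and take an optimal vertex. It has no nonzero variation with $\delta\mathbf w=0$. Suppose some $q_{ij}$ is not an integer. A function $\theta$ vanishing on $\mathbb Z$ gives such a variation, unless all nonintegral $q$'s have one value $\xi$ and $\xi$ has a nonzero net coefficient in the additive equation. Since the other terms are integers, this coefficient must be $\pm2$.

The nonintegral $q$'s are then exactly two diagonally opposite ones. This is clear for (iii), and follows from $q_{23}<q_{22}<q_{32}$ for (v). These two occur in no equation of type (i) or (ii), and (iv) is absent. Giving them increments $1$ and $-1$ is a variation, a contradiction.

So $q$ is integral. At a vertex every $G_h$ is connected, so $\rho$ and $\gamma$ are integral too. Thus $\Phi(\mathbf w)$ is an integer for every integer $\mathbf w$. A rational polytope with this property has integer vertices ([16], Corollary 22.1a).

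(b) Take an optimal point for some $\beta>2$, and set $\theta(0)=\theta(1)=0$ and $\theta(\beta)=1$. If a value outside $\{0,1,\beta\}$ has nonzero net coefficient in the additive equation, choose $\theta$ at that value so that the increments satisfy the equation. Otherwise the equation, if present, reads $\lambda\beta+\mu=0$ with integers $\lambda,\mu$ and $|\mu|\le2$. This forces $\lambda=0$, so the increments already satisfy it.

We obtain feasible points for $\beta\pm\varepsilon$ whose objective values average to the optimum at $\beta$. A convex piecewise linear function with this property has no breakpoint at $\beta$. □

PROPOSITION 5.1. *A block is strongly admissible over each of its generators.*

PROOF. The fiber is a product over the values of $C$, and each slice is a line in one factor. So we may consider a single $3\times3\times K$ table.

First, every nonempty fiber with integer margins contains an integer table. Indeed, by Lemma 5.1(a) we may fix one long line at integer values and subtract it, and we repeat this for all nine long lines. Consequently every integer point of $P$ comes from an integer table. For integer $k$, requiring one cell to be at least $k$ translates the problem to another fiber with integer margins. We conclude:

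$(*)$ Subject to an integer lower bound on one cell, any linear function of the entries of a long line is maximized by an integer table.

Suppose the slice is a long line, and consider position $h$. The image of $P$ under $\mathbf m\mapsto(m_h,\sum_{h'>h}m_{h'})$ has integer vertices. With $(*)$, this gives admissibility. For $\beta\ge0$, the function in Lemma 5.1(b) equals $\max_k\{\beta k+f(k)\}$. A slope $-\mu$ of $f$ produces a breakpoint at $\beta=\mu$, so $\mu\le2$.

Now suppose the slice is a short line $(y_1,y_2,y_3)$ with sum $T$. Every cell lies on a long line, so $(*)$ applies to the maximum and minimum of a single cell. This shows that $M$ is an integer and that $f(k)$ is attained by an integer table for integer $k$. For the first cell, $f(k)=T-\max\{k,\min y_1\}$, and for the third, $f=0$. Both have the required form.

For the second cell, $f(k)=\max\{y_3:y_2\ge k\}$. By $(*)$, applied to $y_3$ and to $y_2$, a point on a strictly decreasing piece of its graph has one integer coordinate only if it has two. This remains true when the margins are multiplied by a large integer, which dilates the graph. Hence a negative slope and its reciprocal are both integers, and the slope is $-1$. So $f$ is constant and then has slope $-1$. The breakpoint is an integer because $f(0)$, $M$ and $f(M)$ are. □

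Theorem 3.1 and Propositions 3.1 and 5.1 now give the following.

COROLLARY 5.1. *A model assembled from simplices and blocks has an exact order. A model assembled from simplices, blocks and unimodular models has a rounding-exact order.*

**6. Obstructions.** The *link* of a variable $w$ is the model on the neighbors of $w$ whose faces are the sets $F\not\ni w$ with $F\cup\{w\}\in\Delta$. Iterating gives the link of a face. The next lemma is standard; compare [2, 17].

LEMMA 6.1. *Being compressed and having no gap are each preserved by reducing numbers of levels, passing to an induced subcomplex, and taking a link. They also pass from a cycle of length $n\ge4$, with $d$ levels for each variable, to the cycle of length $n-1$ with $d$ levels.*

PROOF. Zero margins can exclude levels, fix variables at one level, or force two adjacent variables of a cycle to be equal. In each case the fibers of the smaller model are fibers of the larger one.

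For a link, first discard the nonneighbors of $w$. Given an integer table $y$ for the link with total $N$, put $y$ at level 1 of $w$, put $N$ in every cell at level 2, and put zeros elsewhere. Any $y'$ in the fiber of $y$ extends to the fiber of this table, by putting $N+y-y'$ at level 2. So restriction to level 1 maps the large fiber onto the fiber of $y$, for both real and integer tables. □

The example in the next lemma is taken from Ohsugi and Hibi [15]. We describe integer tables by listing cells with multiplicity.

LEMMA 6.2. *The $4\times4\times4$ model of no three-way interaction has a gap.*

PROOF. The following two tables have the same two-way margins:

$$111,\,111,\,133,\,144,\,223,\,224,\,232,\,242,\,313,\,322,\,341,\,414,\,422,\,431;$$
$$113,\,114,\,131,\,141,\,222,\,222,\,233,\,244,\,311,\,323,\,342,\,411,\,424,\,432.$$

Every unlisted cell lies in a zero margin. Let $n_{313}=s$ in a table of the fiber. The margins equal to 1 give $n_{311}=n_{113}=1-s$, and then successively $n_{133}=s$, $n_{131}=1-s$, $n_{431}=s$ and $n_{411}=1-s$. Hence $n_{111}=2-n_{311}-n_{411}=2s$. The values 0 and 2 occur in integer tables, but 1 does not. □

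Part (b) of the next lemma was found by computation in [17]. We need an explicit example in order to prove (c).

LEMMA 6.3. *The following models are not compressed:*

(a) *the four-cycle $[12][23][34][14]$ with three levels for each variable;*

(b) *the $3\times4\times4$ model of no three-way interaction;*

(c) *any model on five variables, each with at least three levels, in which $134$, $234$, $125$, $235$ are faces and $123$, $124$, $135$ are not;*

(d) *the binary model $[123][14][24][34]$.*

PROOF. (a) Use levels $0,1,2$. The tables

$$0002,\,1012,\,2021,\,0120,\,2101,\,1200\qquad\text{and}\qquad0012,\,1020,\,2001,\,0100,\,2121,\,1202$$

have the same margins, namely

$$\begin{aligned}[12]&:\ 00,01,10,12,20,21;&\qquad[23]&:\ 00,01,02,10,12,20;\\ [34]&:\ 00,01,02,12,20,21;&\qquad[14]&:\ 00,02,10,12,21,21.\end{aligned}$$

In their average, replace the half counts at $0002$ and $0100$ by half counts at $0000$ and $0102$. The margins do not change, so the real maximum at $0000$ is positive.

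Suppose an integer table in the fiber contains $0000$. Its cell beginning with $01$ must end in 2, and so must be $0102$. Its cell beginning with $12$ must end in $00$ or $02$. Both of these entries of the margin $[34]$ are already used, a contradiction.

(b) Display a table as a $4\times4$ array of symbols, which are the levels of the first variable. A single symbol is a count of 1, and a pair of symbols is two counts of $1/2$. The tables

$$\begin{pmatrix}2&\cdot&1&3\\ \cdot&3&2&1\\ \cdot&1&\cdot&2\\ 3&2&\cdot&\cdot\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}23&\cdot&12&13\\ \cdot&13&12&23\\ \cdot&12&\cdot&12\\ 23&23&\cdot&\cdot\end{pmatrix}$$

have the same margins. The second gives positive weight to symbol 2 at position $(2,4)$. In an integer table, this symbol at $(2,4)$ would force, in turn, 1 at $(3,4)$, 2 at $(3,2)$, 3 at $(4,2)$, 2 at $(4,1)$ and 3 at $(1,1)$. But column 4 would need its 3 at $(1,4)$, so row 1 would contain 3 twice.

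(c) Encode the tables in (b) as follows. Variable 1 is the symbol. The four rows correspond to the values $(1,1),(2,1),(3,1),(3,2)$ of the variables $(3,4)$. The four columns correspond to the same values of the variables $(2,5)$.

The two encoded tables have the same margins in the five-variable model. A margin not involving variable 1 is a function of the row-by-column margin. A face containing variable 1 lies in $134$, $125$ or $145$. The first two of these give the symbol-by-row and symbol-by-column margins. Those also determine the margin on $145$, because position $(4,4)$ is empty.

Conversely, every table in this fiber is an encoded table with the same symbol-by-row and symbol-by-column margins. The margins on $234$ and $235$ give the row-by-column margin with the last two columns merged, and with the last two rows merged. Since positions $(4,3)$ and $(4,4)$ are empty, they determine it. So the argument of (b) applies to the integer tables of this fiber.

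(d) Let $g=2e_{111}+e_{222}-e_{112}-e_{121}-e_{211}$. Up to scale, it is the only array on these five cells with zero one-way margins. Put $g^-$ at level 1 of variable 4 and $g^+$ at level 2. The fiber consists of the tables $(g^-+sg,\,g^+-sg)$ with $0\le s\le1$. Removing one count from cell $1112$ restricts this to $s\le1/2$. Cell $2221$ then has real maximum $1/2$ and integer maximum 0. □

**7. Classification.** We begin with the converse of Theorem 4.1.

THEOREM 7.1. *If every variable has at least four levels, the following are equivalent:* (a) *the model is decomposable;* (b) *it has an exact order;* (c) *it has a sequential order;* (d) *it has no gap.*

PROOF. Theorem 4.1 and Section 2 give (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d). A nondecomposable model has an induced cycle of length at least four, or a minimal nonface with at least three elements. Shortening the cycle, or taking links within the nonface, leads to the model of no three-way interaction. Lemmas 6.1 and 6.2 then give a gap. □

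Blocks show that the theorem fails with three levels. The next result shows that, for exactness, they account for all the exceptions.

THEOREM 7.2. *If every variable has at least three levels, the following are equivalent:*

(a) *the model has an exact order;*

(b) *the model is compressed;*

(c) *its graph is chordal, each maximal clique induces a simplex or a block, and the intersection of any two distinct maximal cliques is a face.*

*In particular, a graphical model with no binary variable has an exact order if and only if it is decomposable.*

PROOF. Under (c), a running intersection order of the maximal cliques [13] assembles the model from simplices and blocks. So Corollary 5.1 gives (a). We saw in Section 2 that (a) implies (b).

Assume (b). We use Lemma 6.1 throughout. By Lemma 6.3(a), the graph is chordal and no link contains an induced four-cycle. By (S2), every minimal nonface has at most three elements. Call a minimal nonface with three elements a *missing triangle*. Then a clique is a face exactly when it contains no missing triangle.

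*Step 1.* Let $\tau$ be a missing triangle, and let $u$ be a common neighbor of its three elements. Say that $u$ *replaces* $i\in\tau$ if $(\tau\setminus\{i\})\cup\{u\}$ is missing. If $u$ replaced two or three elements, then $\tau\cup\{u\}$ would induce $[123][14][24][34]$ or the graph model of $K_4$. These are excluded by Lemma 6.3(d) and (S1). By Lemma 6.3(c), two common neighbors cannot replace different elements. So we can write $\tau=\{a,b,w\}$, where neither $a$ nor $b$ is replaced by any variable.

*Step 2.* Let $u,v$ be distinct common neighbors of $\tau$. The link of $w$ contains the edges $au$, $ub$, $bv$, $va$, but not $ab$. Hence it contains $uv$, so $\{w,u,v\}$ is a face. It follows that $\tau$ and its common neighbors form a clique $B$, the only maximal clique containing $\tau$. Also, $\tau$ is the only missing triangle in $B$ that contains $w$. The first of these facts shows that the intersection of two distinct maximal cliques contains no missing triangle, and so is a face.

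*Step 3.* We show that every other missing triangle $\tau'\subset B$ contains $a$ and $b$. If it shares two elements with $\tau$, this follows from Step 1.

Suppose it shares one element, say $\tau'=\{a,u,v\}$. If $\{a,b,u\}$ were missing, then $w$ would replace $u$ in it and $v$ would replace $b$, contrary to Step 1. So $\{a,b,u\}$ is a face, and likewise $\{a,b,v\}$. Then $b,u,w,v$ form an induced four-cycle in the link of $a$, a contradiction.

Suppose $\tau'$ is disjoint from $\tau$, and write $\tau'=\{a',b',w'\}$ as in Step 1. By Step 2, the only missing triangles in $B$ that contain $w$ or $w'$ are $\tau$ and $\tau'$. So $a,a',b,b'$ form an induced four-cycle in the link of $\{w,w'\}$, again a contradiction.

*Step 4.* The missing triangles in $B$ are therefore the sets $\{a,b,u\}$, $u\in W$, for some nonempty $W$. The induced model on $B$ has generators $B\setminus\{a\}$, $B\setminus\{b\}$ and $B\setminus W$. On $\{a,b\}\cup W$ it is the model of no three-way interaction of format $d_a\times d_b\times\prod_{u\in W}d_u$. By Lemma 6.3(b), at most one of these three numbers exceeds 3. If $|W|\ge2$, this gives $d_a=d_b=3$. If $|W|=1$, the same holds after renaming the elements of $\tau$. So $B$ induces a block.

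A maximal clique with no missing triangle induces a simplex. This proves (c). The last assertion holds because a graphical model has no missing triangle. □

Binary variables allow other pieces. For graph models the only new one is $K_{2,n}$, which needs a separate argument.

LEMMA 7.1. *Gluing the binary graph model of $K_{2,n}$, $n\ge2$, along a face preserves the existence of an exact order.*

PROOF. Let the parts be $\{a,b\}$ and $\{v_1,\dots,v_n\}$. We may assume that the gluing is along $\{a,v_1\}$. Order the new cells lexicographically in $b,v_2,\dots,v_n$. Fix a step $(c,\mathbf t)$, and let $[l,u]$ be the range at the induced step of the old model.

Let $z$ be the number of observations in which $(a,b)$ has levels $(c_a,c_b)$. Together with $\mathbf t$, it determines the margin on $\{a,b\}$. For fixed $z$ we are gluing on the binary triangles $\{a,v_1,b\},\{a,b,v_2\},\dots,\{a,b,v_n\}$ in turn.

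The fiber of a binary triangle is a segment along which cells of opposite parity move in opposite directions. The sum of two cells of opposite parity is fixed by the margins, and by inclusion–exclusion it is an integer plus $0$, $z$ or $-z$. So all the triangles have nonempty fibers exactly when $z$ lies in an interval $J$ with integer endpoints. The maximum of a cell is the least of the four such sums that contain it.

For a new variable $v$, consider the two cells of its triangle that agree with $c$ on the two earlier variables. Let $\lambda_v(z)$ be the maximum of the one where $v$ has level $c_v$. Let $\mu_v(z)$ be the maximum of the one where $v$ has level 2. Each of these functions has the form $\min\{A,A'+z\}$ with integers $A,A'$. The one exception is $\mu_b$ when $c_b=1$, which has the form $\min\{A,A'-z\}$.

By (1), adding $v$ replaces a nonempty range $[l',u']$ with

$$[\max\{0,l'-\mu_v\},\min\{u',\lambda_v\}]\quad\text{if }c_v=1,\qquad\qquad[l',\min\{u',\lambda_v\}]\quad\text{if }c_v=2.$$

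The first is never empty, since $l'$ is at most the slice total. The second is empty exactly when $l'>\mu_v$. With sums over the new variables, put

$$\Psi=l-\sum_{v:\,c_v=1}\mu_v,\qquad\Psi_w=l-\mu_w-\sum_{v\text{ before }w:\,c_v=1}\mu_v\quad(c_w=2).$$

The feasible $z$ are the points of $J$ where all $\Psi_w\le0$. They form an interval $[z_0,z_1]$. For feasible $z$, the range of the cell is

$$\big[\max\{0,\Psi(z)\},\ \min\{u,\min_v\lambda_v(z)\}\big]. \tag{3}$$

For integer $z$, every integer in (3) is attained by an integer table.

The functions $\Psi$ and $\Psi_w$ are convex, integral at the integers and linear between them. Their slopes, and those of $\Psi-\Psi_w$, are at most 1. Hence $z_1$ is an integer. If $z_0$ is not an integer, some $\Psi_w$ has slope at most $-2$ there, so $\Psi$ is decreasing there. Thus $\Psi$ attains its minimum on $[z_0,z_1]$ at an integer $z^*$.

The left endpoint of (3) is smallest at $z^*$, and the right endpoint is largest at $z_1$. As $z$ runs through the integers from $z^*$ to $z_1$, the left endpoint rises by at most 1 each time. These nonempty intervals therefore cover every integer of the real range, whose endpoints are integers. □

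THEOREM 7.3. *A binary graph model has an exact order if and only if its graph has no $K_4$ minor and no induced cycle of length at least five.*

PROOF. Necessity follows from (S1). For sufficiency, recall that every graph is built by attaching, one at a time along cliques, induced subgraphs that have no clique separator [14]. We claim that each such piece $H$ is $K_1$, $K_2$, $K_3$ or $K_{2,n}$. The binary triangle is unimodular, so Theorem 3.1, Proposition 3.1 and Lemma 7.1 then finish the proof.

Suppose $H$ is not complete. Having no $K_4$ minor, it has a vertex $v$ of degree at most two [9]. Since there is no clique separator, $v$ has two nonadjacent neighbors $a,b$, and every component of $H-\{a,b\}$ is adjacent to both.

Let $D\ne\{v\}$ be such a component. A shortest path from $a$ to $b$ through $D$ forms an induced cycle with $v$. So $D$ contains a common neighbor $w$ of $a$ and $b$. If $D\ne\{w\}$, let $D'$ be a component of $D-w$. Its neighborhood lies in $\{a,b,w\}$, contains $w$ and is not a clique, so it is all of $\{a,b,w\}$. Contracting $D'$ and the edge $av$ gives $K_4$, a contradiction. Hence every component is a single vertex, and $H=K_{2,n}$. □

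**8. Examples.** The first two examples illustrate the positive results. The third shows that, with three levels, sequential and exact orders are different notions.

EXAMPLE 8.1. Take three independent binary variables with margins $(7,3)$, $(8,2)$ and $(6,4)$. Formula (2) gives the range $[1,6]$ for cell $111$. After choosing $n_{111}=2$, the margins are $(5,3)$, $(6,2)$, $(4,4)$, and cell $112$ has range $[8-3-2,\,4]=[3,4]$. After choosing $n_{112}=3$, cell $121$ has range $[5-3-1,\,2]=[1,2]$. No linear program is solved.

EXAMPLE 8.2. Consider $[12][13][23][14][24][45]$, with all variables having at least three levels. By Theorem 7.2 it has an exact order if and only if each of the triples $(d_1,d_2,d_3)$ and $(d_1,d_2,d_4)$ has at most one entry greater than 3. If all of $d_1,d_2,d_3$ are at least 4, no order is even sequential.

EXAMPLE 8.3. The $3\times4\times4$ model of no three-way interaction has no exact order, by Lemma 6.3(b). We show that it has a sequential order. Bruns et al. [5] proved by computation that the $3\times4\times4$ and $3\times5\times5$ models are normal. That is, a nonempty fiber whose margins come from a signed integer array contains an integer table.

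Fill the table line by line, using the lines of length three. Finished lines have zero sum and need no further constraint. At the second cell of a line, an integer in the LP range determines the whole line, and normality completes the table. The third cell is forced.

At the first cell $c$ of the line in position $(p,q)$, subtract any integer in the LP range from that cell. The new margins come from a real table vanishing at $c$. After adding a multiple of a $2\times2\times2$ move, they also come from a signed integer array vanishing at $c$. Enlarge both to format $3\times5\times5$ as follows. Remove the line $(0,m_2,m_3)$ from $(p,q)$, place copies of it at $(p,5)$ and $(5,q)$, and place $(0,m_3,m_2)$ at $(5,5)$.

The two enlarged arrays have the same margins, so normality gives an integer table with those margins. Its lines at $(p,5)$ and $(5,q)$ are equal and begin with 0. Moving this line back to $(p,q)$ gives the required integer table vanishing at $c$.

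Thus the model of no three-way interaction has a sequential order in formats $3\times3\times K$ and $3\times4\times4$, and in the unimodular formats $2\times J\times K$. It has none in a format containing $4\times4\times4$, or containing $3\times4\times6$, where De Loera and Onn [8] found a gap.

**9. Conclusion.** Every decomposable model can be sampled from explicit intervals, and for tables with at least four levels per variable the sequential interval property characterizes decomposability. For models with no binary variable, and for binary graph models, the whole sampling procedure can be made exact as soon as the LP upper bound for one cell is always sharp.

We do not know whether this last equivalence holds for every hierarchical model. With binary variables present, Corollary 5.1 gives many positive cases but not a classification. We have also not classified the models with a sequential order when some variables have three levels. For the model of no three-way interaction, our results leave only the formats $3\times4\times5$ and $3\times5\times5$ undecided. Finally, these results concern the support of the proposal distribution. The variance of the importance weights is a separate matter, and SIS can be inefficient even for two-way zero–one tables [3].
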